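\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lie}{\mathfrak{g}}

\title{Local vs.~global equilibrium:\\ a small region determines the temperature\\ and the space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a locally covariant quantum field theory we compare two ground or KMS states on two stationary, globally hyperbolic space-times, assuming that they agree on one arbitrarily small region. The theory may be interacting. It must have non-commutative local algebras which satisfy additivity, locality, the time-slice property and the time-like tube property. No curvature condition is imposed. We prove the following: (1) If the two Killing fields are proportional on the region, then the temperatures agree and the space-times are globally conformally equivalent. (2) Otherwise both space-times have an additional global conformal symmetry, and any non-zero temperature is given by Unruh's formula. (3) For a free scalar field which is not conformally invariant, the two-point distribution on a small region determines a geodesically complete stationary space-time up to isometry, together with the temperature and the state. The main tool is a boundary control method for nets of von Neumann algebras, which uses no field equation. Counter-examples show that the exceptional cases occur.
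\end{abstract}

\section{Introduction to local and global equilibrium}\label{Sec_Intro}

Let $M$ be a four-dimensional space-time with signature $(-+++)$. We take all space-times to be smooth, connected, oriented, time-oriented and globally hyperbolic. We call $M$ stationary when it carries a complete, future pointing, time-like Killing field $\chi$, whose flow we denote by $\tau_t$. A quantum field on $M$ is in global equilibrium at temperature $T=\beta^{-1}$ when its state is a $\beta$-KMS state for this flow, or a ground state if $T=0$. An observer who follows the flow assigns to such a state the Tolman temperature
\begin{equation}\label{Eqn_Tolman}
T/N,\qquad N:=\sqrt{-\chi^a\chi_a},
\end{equation}
which is independent of the normalisation of $\chi$. The definition involves arbitrarily long times, and the state depends on the geometry of all of space. Can the temperature be found from observations in a small region, when the geometry outside is unknown?

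Buchholz, Ojima and Roos \cite{BOR} define a local temperature by comparing point-like observables with their thermal values in Minkowski space (see also \cite{GPV}). For a massless scalar field in curved space-time this leads to the thermometer $\sqrt{12\,\omega(:\!\phi^2\!:(x))}$ of Buchholz and Schlemmer \cite{BS}. Sanders \cite{Sanders} proved that its reading is monotonic in $T$. Using the positive mass theorem he also proved that it is defined at flat points of ultra-static space-times with compact Cauchy surface and non-trivial scalar curvature $R\ge0$, for couplings $0<\xi<\frac16$. On the other hand he showed that distant curvature can make the Wick square negative in a flat region. The Wick square thus mixes the effect of the temperature with that of the distant geometry. We will show that the full state on a small region separates these effects. Apart from one exceptional case, it determines both the temperature and the distant geometry.

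To formulate this we write $J(x):=J^+(x)\cup J^-(x)$ and $\partial J(x):=\partial J^+(x)\cup\partial J^-(x)$. A diamond is a non-empty set $I(p,q):=I^+(p)\cap I^-(q)$, with compact closure $J(p,q):=J^+(p)\cap J^-(q)$. We call an open set \emph{small} if it is causally convex and contained in a geodesically convex set. Such sets form a basis of the topology, and within them causal relations are described by unique geodesics. Time-like curves will be smooth, and causal curves locally Lipschitz.

\begin{definition}\label{Def_net}
A \emph{net} on $M$ assigns to each open $V\subset M$ a von Neumann algebra $\R(V)$ on a fixed Hilbert space, with the following properties.
\begin{enumerate}
\item[(N1)] Additivity: $\R(\bigcup_iV_i)$ is generated by the $\R(V_i)$.
\item[(N2)] Locality: the algebras of space-like separated sets commute.
\item[(N3)] Time-slice property: if $\Sigma$ is a smooth space-like Cauchy surface and $V\supset J(x)\cap\Sigma$, then $\R(V')\subset\R(V)$ for some neighbourhood $V'$ of $x$.
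\item[(N4)] Time-like tube property: if $\gamma$ is a time-like curve from $p$ to $q$ in a small set and $V\supset\gamma$, then $\R(I(p,q))\subset\R(V)$.
\item[(N5)] $\R(V)$ is not commutative when $V\neq\emptyset$.
\end{enumerate}
\end{definition}

Property (N4) is the local form of the time-like tube theorem. That theorem is due to Borchers and Araki in Minkowski space \cite{Borchers,Araki}, to Strohmaier and Witten for general fields in analytic space-times \cite{SW}, and to Strohmaier for free fields when the metric is analytic in time \cite{Strohmaier}. For interacting fields in smooth stationary space-times it is an assumption.

We fix a locally covariant theory $\A$ \cite{BFV}. This is a functor which assigns a unital $C^*$-algebra $\A(M)$ to each space-time, and an injective homomorphism to each isometric embedding that preserves the orientations and has a causally convex image. Given a state $\omega$ on $\A(M)$ with GNS-triple $(\pi,\mathcal{H},\Omega)$, we let $\R(V)$ be generated by the algebras $\pi(\A(I(p,q)))$ with $J(p,q)\subset V$.

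\begin{definition}\label{Def_equilibrium}
A state $\omega$ on a stationary space-time is an \emph{equilibrium state} at temperature $T=\beta^{-1}\ge0$ if
\begin{enumerate}
\item[(a)] $\R$ is a net with $\R(M)=\pi(\A(M))''$,
\item[(b)] $\omega$ is invariant under $\tau_t$, and the unitary group $U(t)=e^{itL}$ which implements $\tau_t$ and fixes $\Omega$ is strongly continuous,
\item[(c)] for $T=0$ we have $L\ge0$, and for $T>0$ the vector $\Omega$ is separating for $\R(M)$ with modular operator $e^{-\beta L}$ (the KMS condition).
\end{enumerate}
Two states on $M_1$ and $M_2$ \emph{agree on} $O$ if the space-time $O$ is embedded in both $M_j$ as above and the states have the same pull-back to $\A(O)$.
\end{definition}

We will regard $O$ as a subset of both space-times. It may be as small as we like, also in the time direction, and we do not assume that the two Killing fields coincide on it.

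Our main result, theorem \ref{Thm_main}, is a dichotomy for equilibrium states which agree on $O$. Either the Tolman temperatures coincide and the identity map of $O$ extends to a conformal diffeomorphism $M_1\to M_2$, or both space-times have an additional conformal Killing field. In the second case every non-zero temperature is an Unruh temperature. Acceleration, rotation and violations of energy conditions are all allowed, and the Cauchy surfaces may be non-compact. For free scalar fields theorem \ref{Thm_free} verifies the assumptions and recovers the metric itself.

Several lines of earlier work are close to ours. Calculations with particle detectors show that the vacuum inside a massive or rotating shell differs from the Minkowski vacuum, even on time scales below the light crossing time \cite{NMM,CBKM}. Theorem \ref{Thm_free} shows that this is a general phenomenon. The metric can be recovered from correlations in the region where they are measured \cite{PM}, and causal structures can be recovered from the net on the entire space-time \cite{Bannier,Keyl}. For classical waves, the boundary control method \cite{BK,Tataru} recovers time-independent metrics from measurements over long times \cite{Eskin,HLOS}. The fractional Calder\'on problem solved in \cite{FGKU} is essentially the case of a free ground state on an ultra-static space-time with compact Cauchy surface. These inverse problems all rely on a linear equation. We take from the boundary control method the idea of comparing domains of influence, and from \cite{KLU} the identification of points by their light cones, but we implement both using commutation relations alone. In the exceptional case we use the Euler element theorem of Morinelli and Neeb \cite{MN}, which has a precursor in \cite{BB}.

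Section \ref{Sec_continuation} develops the continuation method, and sections \ref{Sec_main} and \ref{Sec_free} prove the two theorems. Section \ref{Sec_counter} contains counter-examples, and we list some open questions in section \ref{Sec_discussion}.

\section{Continuation of local algebras}\label{Sec_continuation}

In this section $\R_1$ and $\R_2$ are nets on $M_1$ and $M_2$ which act on the same Hilbert space. No state is involved.

\subsection{Matched points}

We say that $x\in M_1$ and $y\in M_2$ \emph{commute} if they have neighbourhoods $V$ and $V'$ such that $\R_1(V)$ commutes with $\R_2(V')$. We define the closed sets
\[
K_x:=\{y\in M_2|\ x,y\text{ do not commute}\},\qquad K^y:=\{x\in M_1|\ y\in K_x\}.
\]
If a point commutes with all points of a compact set, then by (N1) the point and the set have neighbourhoods with commuting algebras. Similarly, if all points of an open set $V$ commute with all points of an open set $V'$, then $\R_1(V)$ commutes with $\R_2(V')$.

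\begin{lemma}\label{Lem_K}
Each of the sets $K=K_x$ and $K=K^y$ has the following properties.
\begin{enumerate}
\item[(K1)] Every point of $K$ lies on an inextendible causal curve contained in $K$.
\item[(K2)] If a time-like curve from $p$ to $q$ in a small set avoids $K$, then so does $I(p,q)$.
\end{enumerate}
\end{lemma}
\begin{proof*}
(K2) follows from (N4). For (K1) we choose a temporal function $t$ onto $\mathbb{R}$ whose level sets $\Sigma_t$ are smooth space-like Cauchy surfaces \cite{BernalSanchez}. If $z\in K$, then each compact set $J(z)\cap\Sigma_t$ meets $K$, by (N3). For every $n\in\mathbb{N}$ we can therefore find causally ordered points $z_k\in K\cap\Sigma_{t(z)+k/n}$, $k\in\mathbb{Z}$, with $z_0=z$, and join them by causal segments. When parametrised by $t$, the resulting curves are locally uniformly Lipschitz. A subsequence converges to an inextendible causal curve through $z$, which lies in $K$ because $K$ is closed.
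\end{proof*}

\begin{definition}
We call $x\in M_1$ and $y\in M_2$ \emph{matched} if
\[
\emptyset\neq K_x\subset J(y),\qquad\emptyset\neq K^y\subset J(x),
\]
and they have neighbourhoods $V$, $V'$ with $\R_1(V)\subset\R_2(M_2)$ and $\R_2(V')\subset\R_1(M_1)$. A \emph{matching} is a conformal local diffeomorphism $\psi$ from an open subset of $M_1$ into $M_2$, preserving the time-orientation, such that each $x$ is matched with $\psi(x)$.
\end{definition}

The basic example is a time-orientation preserving conformal embedding $\psi$ with $\R_1(V)=\R_2(\psi(V))$ for all open $V$ in its domain. This is a matching by (N2) and (N5).

\begin{lemma}\label{Lem_cone}
If $x$ is matched with $y$, then $\partial J(y)\subset K_x$. If $x$ is also matched with $y'$, and $y,y'$ lie in a common small set, then $y=y'$.
\end{lemma}
\begin{proof*}
Set $K:=K_x$. An inextendible causal curve in $J(y)$ must pass through $y$, because it is connected and lies in neither of the closed sets $J^{\pm}(y)$. By (K1) there is such a curve $\sigma\subset K$, so $y\in K$.

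Suppose that some $w\in\partial J^+(y)$ is not in $K$, and let $\ell:[0,1]\to\partial J^+(y)$ be a null geodesic from $y$ to $w$. Let $s_0:=\inf\{s|\ \ell(s)\notin K\}$ and $z:=\ell(s_0)$. Then $z\in K$, and every small neighbourhood $B$ of $z$ contains a point $w'=\ell(s)\notin K$ with $s>s_0$.

If $s_0>0$ we choose $B$ disjoint from $J^-(y)$ and we take $p\in B\cap I^-(z)$. A time-like curve from $p$ to $w'$ meets $J(y)$ only in $w'$, so it avoids $K$. We may prolong it slightly beyond $w'$ to a point $q$, still avoiding $K$. Then $z\in I(p,q)$, contradicting (K2).

If $s_0=0$ we take $p\in B\cap\partial J^-(y)$ off the extension of $\ell$, so that $w'\in I^+(p)$. A time-like curve from $p$ to $w'$ meets $J(y)$ only in its end points, and we prolong it to $q$ as before. Applying (K2) to arcs which omit $p$ we find $K\cap I(p,q)=\emptyset$. Since $y\in I^-(q)$, the curve $\sigma$ must avoid $I^+(p)$ just after passing through $y$. It therefore continues the null geodesic from $p$ through $y$. This cannot hold for two points $p$ on different generators of $\partial J^-(y)$. Hence $\partial J^+(y)\subset K$, and likewise $\partial J^-(y)\subset K$.

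For the second claim we note that $y\in K\subset J(y')$. Suppose that $y\neq y'$ and, say, $y\in J^-(y')$. Follow a future pointing null geodesic from $y$, which is not the geodesic to $y'$, up to its last point $z$ in $J^-(y')$. Slightly beyond $z$ it is still in the small set, hence in $\partial J^+(y)\subset K\subset J(y')$, and hence in $J^+(y')$. It follows that $z\in J^+(y')\cap J^-(y')=\{y'\}$, a contradiction.
\end{proof*}

\subsection{Continuation from a time-like curve}\label{SSec_radar}

Let $\gamma:[0,1]\to B$ be a future pointing time-like curve from $p$ to $q$ in a small set $B$. For $x\in I(p,q)\setminus\gamma$ there are unique parameters $0<s_-(x)<s_+(x)<1$ with $\gamma(s_{\pm})\in\partial J^{\pm}(x)$. Let $n(x)$ be the direction at $\gamma(s_+)$ of the null geodesic from $x$. Conversely, each past pointing null geodesic from $\gamma(s_+)$ meets $\partial J^+(\gamma(s_-))$ exactly once, and transversally, because $\gamma(s_-)$ and $\gamma(s_+)$ are not null related. The \emph{radar coordinates} $(s_-,s_+,n)$ therefore define a diffeomorphism from $I(p,q)\setminus\gamma$ onto $\{0<s_-<s_+<1\}\times\mathbb{S}^2$, which depends smoothly on $\gamma$. The covectors $ds_{\pm}$ are null and not parallel, and they have the same time-orientation.

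\begin{proposition}\label{Prop_local}
Let $\psi$ be a matching defined near $\gamma$, and assume that $\gamma$ and $\psi\circ\gamma$ lie in small sets. Let $\tilde{\psi}:I(p,q)\to I(\psi(p),\psi(q))$ be the map which equals $\psi$ on $\gamma$ and which preserves radar coordinates elsewhere, where null directions are identified by $d\psi$. Then $\tilde{\psi}$ is a matching, and it coincides with $\psi$ near $\gamma\cap I(p,q)$.
\end{proposition}
\begin{proof*}
Conformal maps preserve null geodesics, so $\tilde{\psi}=\psi$ near $\gamma\cap I(p,q)$ and $\tilde{\psi}$ is a diffeomorphism. Fix $x\in I(p,q)\setminus\gamma$ and write $s_{\pm}=s_{\pm}(x)$. Choose neighbourhoods $V_{\pm}$ of $\gamma(s_{\pm})$ with the following property: for any $p'\in V_-$ and $q'\in V_+$ there is a time-like curve $c$ in the domain of $\psi$ with $c(s_-)=p'$ and $c(s_+)=q'$, such that $c$ and $\psi\circ c$ lie in the given small sets. A $C^1$-small perturbation of $\gamma$ will do. We may assume that $\psi$ is injective on $V_{\pm}$ and that $H_{\pm}:=V_{\pm}\cap\partial J^{\pm}(x)$ are smooth hypersurfaces.

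\emph{Step 1: for all $p'\in H_-$ and $q'\in H_+$ we have}
\begin{equation}\label{Eqn_twobounds}
K_x\cap I(\psi(p'),\psi(q'))=\emptyset,\qquad K_x\subset J^+(\psi(p'))\cup J^-(\psi(q')).
\end{equation}
For $s_-<s<s_+$ we have $x\notin J(c(s))\supset K^{\psi(c(s))}$. Thus $\psi\circ c$ avoids $K_x$ on $(s_-,s_+)$, and (K2) gives the first statement. Next let $y\notin J^+(\psi(p'))\cup J^-(\psi(q'))$. If $\delta>0$ is small enough, then $y\notin J(\psi(c(s)))\supset K_{c(s)}$ for all $s\in[s_--\delta,s_++\delta]$. This arc of $c$ therefore avoids $K^y$, and its diamond contains $x$. By (K2), $x$ commutes with $y$.

\emph{Step 2: $K_x\neq\emptyset$.} Let $W$ be a neighbourhood of $\gamma$ with compact closure in the domain of $\psi$. By (N4) and (N1),
\begin{equation}\label{Eqn_inclusion}
\R_1(I(p,q))\subset\R_1(W)\subset\R_2(M_2),
\end{equation}
and $\R_1(W)$ commutes with the algebra of $M_2\setminus J(\psi(\overline{W}))$. The set $J(\psi(\overline{W}))$ has compact intersection with a smooth space-like Cauchy surface $\Sigma$. If $K_x$ were empty, $x$ would thus have a neighbourhood $V\subset I(p,q)$ whose algebra commutes with that of a neighbourhood of all of $\Sigma$. By (N3) and (N1), $\R_1(V)$ would commute with $\R_2(M_2)\supset\R_1(V)$, contradicting (N5).

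\emph{Step 3: $K_x\subset J(\tilde{\psi}(x))$.} By (K1) it suffices to show that every inextendible causal curve $\sigma:\mathbb{R}\to K_x$, parametrised by a Cauchy temporal function, passes through $\tilde{\psi}(x)$. For $p'\in H_-$ and $q'\in H_+$ we write
\[
\sigma^{-1}(J^+(\psi(p')))=[t_-(p'),\infty),\qquad\sigma^{-1}(J^-(\psi(q')))=(-\infty,t_+(q')].
\]
Neither set is all of $\mathbb{R}$, and together they cover $\mathbb{R}$ by (\ref{Eqn_twobounds}). Hence both numbers are finite and $t_-(p')\le t_+(q')$. Suppose that $t_-(p')<t<t_+(q')$. By (\ref{Eqn_twobounds}) we have $\sigma(t)\notin I^+(\psi(p'))$ or $\sigma(t)\notin I^-(\psi(q'))$. Consequently $\psi(p')$ or $\psi(q')$ lies on an inextendible null geodesic which contains a non-trivial segment of $\sigma$.

There are at most countably many such geodesics, because each is determined by a segment with rational parameter end points. Their complement is dense in the three-dimensional manifolds $\psi(H_{\pm})$. For all $p'$ and $q'$ in dense subsets of $H_-$ and $H_+$ we therefore have $t_-(p')=t_+(q')$. This common value $t_0$ depends on neither $p'$ nor $q'$. The point $y:=\sigma(t_0)$ lies on $\partial J^+(\psi(p'))$ and on $\partial J^-(\psi(q'))$. These are closed conditions, so
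\begin{equation}\label{Eqn_cones}
\psi(H_{\pm})\subset\partial J^{\pm}(y).
\end{equation}
In particular $y\in I(\psi(p),\psi(q))\setminus(\psi\circ\gamma)$ has the radar coordinates $s_{\pm}$. The hypersurfaces $\psi(H_+)$ and $\partial J^+(y)$ have the same tangent space at $\psi(\gamma(s_+))$, and hence the same null direction there. Thus $y=\tilde{\psi}(x)$.

Because $\psi\circ\gamma$ is injective, $\psi$ is injective near $\gamma$. We may repeat steps 1 to 3 for $\psi^{-1}$, with the roles of the nets exchanged. Together with (\ref{Eqn_inclusion}) this shows that $x$ is matched with $\tilde{\psi}(x)$.

\emph{Step 4: $\tilde{\psi}$ is conformal.} The same neighbourhoods $V_{\pm}$ can be used for all points near $x$. For each $q'\in H_+$ equation (\ref{Eqn_cones}) therefore shows that, near $x$, $\tilde{\psi}$ maps $\partial J^-(q')$ into $\partial J^-(\psi(q'))$. As $q'$ varies, the conormals of $\partial J^-(q')$ at $x$ fill an open part of the null cone. The inverse of $\tilde{\psi}^*g_2$ vanishes on these covectors, so it is proportional to the inverse of $g_1$. The time-orientation is preserved near $\gamma$, and hence everywhere.
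\end{proof*}

\subsection{Continuation in stationary space-times}

The space of Killing orbits of a stationary space-time is a three-dimensional manifold, diffeomorphic to a Cauchy surface. It carries the optical metric, which is induced by $N^{-2}g$ on the orthogonal complement of $\chi$. This metric is complete. Indeed, let $c$ be a curve of optical length $l$ which starts at the orbit of $x$. The null lift of $c$ followed by the reverse of $c$ runs from $x$ to $\tau_{2l}(x)$, so $c$ lies in the projection of the compact set $J(x,\tau_{2l}(x))$.

\begin{proposition}\label{Prop_global}
Let $M_1$ and $M_2$ be stationary, and assume that a single unitary group satisfies $U(t)\R_j(V)U(t)^*=\R_j(\tau_t(V))$ for $j=1,2$. Then every matching on a non-empty connected open set extends to a matching $\psi:M_1\to M_2$ which is a diffeomorphism and intertwines the two flows.
\end{proposition}
\begin{proof*}
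Let $\Gamma\subset M_1\times M_2$ be the union of the graphs of all matchings. By lemma \ref{Lem_cone} it coincides near each of its points with one such graph. It is therefore a submanifold, and both projections are local diffeomorphisms. $\Gamma$ is invariant under the joint flow. Let $\Gamma_0$ be the connected component which contains the given graph.

We first show that both projections are injective on $\Gamma_0$. For $(x,y)$ and $(x',y')$ in $\Gamma_0$ we consider
\[
(a_1,b_1):=\{t|\ \tau_t(x')\notin J(x)\},\qquad(a_2,b_2):=\{t|\ \tau_t(y')\notin J(y)\}.
\]
Here $a_1$ and $b_1$ are the parameters at which the orbit of $x'$ meets $\partial J^-(x)$ and $\partial J^+(x)$, and similarly for $a_2,b_2$. They are finite, and they are continuous functions on $\Gamma_0\times\Gamma_0$, because the chronological relation is open and the causal relation is closed. We have $a_j=b_j$ exactly when the two points of $M_j$ lie on one orbit.

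If $t\in(a_1,b_1)$, then $\tau_t(x')\notin K^y$, i.e.~$y\notin K_{\tau_t(x')}$. By lemma \ref{Lem_cone} this implies $y\notin\partial J(\tau_t(y'))$, so $t\neq a_2,b_2$. By symmetry neither interval contains an end point of the other. When both are non-empty they are therefore equal or disjoint, and both alternatives are closed conditions. The set where both are non-empty is the complement in $\Gamma_0\times\Gamma_0$ of two closed submanifolds of codimension three, so it is connected and dense. For nearby points of $\Gamma_0$ which are space-like separated, both intervals contain $0$. It follows that $a_1=a_2$ and $b_1=b_2$ everywhere. Since $x=x'$ is equivalent to $a_1=b_1=0$, we conclude that $x=x'$ if and only if $y=y'$.

Thus $\Gamma_0$ is the graph of a conformal diffeomorphism $\psi:W_1\to W_2$ between invariant open sets. It intertwines the flows, so it preserves the optical metrics. Suppose that $W_1\neq M_1$. Then there is a smooth curve $c:[0,1]\to M_1$, orthogonal to $\chi_1$, with $c([0,1))\subset W_1$ and $x:=c(1)\notin W_1$. The curve $\psi\circ c$ is orthogonal to $\chi_2$ and has finite optical length. By completeness it converges to some $y\in M_2$ as $s\to1$. Choose small neighbourhoods of $x$ and $y$. For a suitable $\epsilon>0$ and for $s$ close to $1$, the orbit segment from $\tau_{-\epsilon}(c(s))$ to $\tau_{\epsilon}(c(s))$ and its image under $\psi$ lie in these neighbourhoods, and the diamond of the segment contains $x$. Proposition \ref{Prop_local} yields a matching on this diamond, whose graph is connected and meets $\Gamma_0$. Hence $x\in W_1$, a contradiction. In the same way $W_2=M_2$.
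\end{proof*}

\section{Determination of the temperature and the space-time}\label{Sec_main}

\begin{theorem}\label{Thm_main}
For $j=1,2$ let $\omega_j$ be an equilibrium state at temperature $T_j\ge0$ on a stationary space-time $(M_j,\chi_j)$. Assume that $\omega_1$ and $\omega_2$ agree on $O$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] There is a constant $c>0$ with $\chi_2=c\chi_1$ on $O$ and $T_2=cT_1$. The identity map of $O$ extends to a conformal diffeomorphism $\psi:M_1\to M_2$ with $\psi_*(c\chi_1)=\chi_2$. The GNS-spaces can be identified in such a way that $\R_1(M_1)=\R_2(M_2)$ and $\R_1(V)$ commutes with $\R_2(V')$ whenever $\psi(V)$ and $V'$ are space-like separated.
\item[(ii)] $\chi_1$ and $\chi_2$ are linearly independent Killing fields of $O$, and both extend to conformal Killing fields on both space-times. If $T_j>0$, then $M_j$ has a conformal Killing field $X\neq0$, which is a Killing field on $O$, with
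\begin{equation}\label{Eqn_Euler}
[\chi_j,X]=\pm2\pi T_jX.
\end{equation}
On a dense open subset of $O$ the fields $\chi_j$ and $X$ are then tangent to a foliation by time-like surfaces, each of constant curvature $k$, and the Tolman temperature is
\begin{equation}\label{Eqn_Unruh}
\frac{T_j}{N_j}=\frac{1}{2\pi}\sqrt{a^2+k},
\end{equation}
where $a$ is the acceleration of the Killing orbits within these surfaces.
\end{enumerate}
\end{theorem}

Equation (\ref{Eqn_Unruh}) is Unruh's formula, in the form familiar from space-times of constant curvature \cite{NPT,DL}. Case (ii) is excluded as soon as the Killing algebra of $O$ is one-dimensional. It is also excluded when $T_1>0$ and $M_1$ is ultra-static, because then $a=k=0$ (see the end of section \ref{SSec_proof}).

The proof begins by realising both nets on one Hilbert space. The two flows then generate a unitary representation of a Lie group. If the flows commute and one temperature is positive, modular theory forces them to be proportional, and proposition \ref{Prop_global} applies. If they do not commute, the Euler element theorem fixes any non-zero temperature.

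\subsection{A common Hilbert space}

The following Reeh--Schlieder argument is standard (cf.~\cite{Jaekel}).

\begin{lemma}\label{Lem_RS}
In an equilibrium state, let $V\neq\emptyset$ be open. Then the algebras $\R(\tau_t(V))$, $t\in\mathbb{R}$, generate $\R(M)$, and $\Omega$ is cyclic for $\R(V)$.
\end{lemma}
\begin{proof*}
Let $W$ be the set of points having a neighbourhood whose algebra is contained in the algebra generated by the translates. $W$ is open, non-empty and invariant. Any $x\in\overline{W}$ lies in the diamond of a short orbit segment in $W$, so $x\in W$ by (N1) and (N4). Hence $W=M$.

Let $\mathcal{K}$ be the closure of $\R(V)\Omega$. Take $\Psi\perp\mathcal{K}$ and $A\in\R(V')$, where $V'$ has compact closure in $V$. The function $t\mapsto\langle\Psi,U(t)A\Omega\rangle$ vanishes near $0$ and is the boundary value of a holomorphic function on $0<\mathrm{Im}\,t<\beta/2$, so it vanishes identically. The vectors $A\Omega$ are dense in $\mathcal{K}$ by (N1). Thus $\mathcal{K}$ is invariant under $U(t)$ as well as $\R(V)$, and hence under $\R(M)$.
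\end{proof*}

In the situation of theorem \ref{Thm_main}, the map $\pi_1(A)\Omega_1\mapsto\pi_2(A)\Omega_2$, $A\in\A(O)$, therefore extends to a unitary. We use it to identify the GNS-spaces. Then $\Omega_1=\Omega_2=:\Omega$ and $\pi_1=\pi_2=:\pi$ on $\A(O)$, and $\R_1(V)=\R_2(V)=:\R(V)$ for $V\subset O$. In particular the identity map of $O$ is a matching.

\subsection{Local symmetries}\label{SSec_symmetries}

Let $\Lie$ be the Lie algebra of Killing fields on $O$ generated by $\chi_1$ and $\chi_2$. It is finite dimensional. Let $G$ be the corresponding simply connected Lie group. It acts locally on $O$, with $\exp(sX)$ acting by the flow of $X$.\footnote{The Lie bracket of $G$ and the bracket of vector fields differ by a sign, which plays no role below.} Fix a diamond $D$ with compact closure in $O$. Each $\kappa\in G$ near the identity $e$ maps $D$ isometrically onto a diamond in $O$, so it induces a homomorphism $\alpha_{\kappa}:\A(D)\to\A(O)$.

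\begin{proposition}\label{Prop_group}
There is a continuous unitary representation $U$ of $G$ with discrete kernel, such that $U(\exp t\chi_j)=U_j(t)$ and
\begin{equation}\label{Eqn_covariance}
U(\kappa)\pi(A)U(\kappa)^*=\pi(\alpha_{\kappa}(A)),\qquad U(\kappa)\Omega=\Omega
\end{equation}
for all $A\in\A(D)$ and all $\kappa$ near $e$.
\end{proposition}
\begin{proof*}
Since $\chi_1,\chi_2$ generate $\Lie$, there are indices $j_1,\ldots,j_n$ such that the map $(t_1,\ldots,t_n)\mapsto\prod_i\exp(t_i\chi_{j_i})$ is a submersion at some point as close to $0$ as we like. (This is the usual lemma behind Chow's theorem.) Multiplying by the inverse of its value at that point, we can write each $\kappa$ near $e$ as a product of $2n$ such exponentials, with small parameters which depend continuously on $\kappa$. Let $U(\kappa)$ be the corresponding product of the unitaries $U_j(t)$. It depends continuously on $\kappa$, and it satisfies (\ref{Eqn_covariance}) by local covariance.

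By lemma \ref{Lem_RS} a unitary is determined by its action on $\pi(\A(D))\Omega$. Hence $U(\kappa)$ does not depend on the factorisation, and $U(\kappa\kappa')=U(\kappa)U(\kappa')$ near $e$. Because $G$ is simply connected, this local homomorphism extends to $G$.

Suppose that $U(\exp sX)=I$ for all $s$. We compare $\R_1$ with itself. For small $s$ each $x\in D$ is matched with $x$ and with $\exp(sX)x$. Lemma \ref{Lem_cone} gives $X=0$, so the kernel is discrete.
\end{proof*}

The local symmetries of the state turn out to be global symmetries of the conformal structure.

\begin{proposition}\label{Prop_extension}
Every $X\in\Lie$ extends to a conformal Killing field on $M_1$, and likewise on $M_2$.
\end{proposition}
\begin{proof*}
Consider the nets $\R^{\kappa}(V):=U(\kappa)\R_1(V)U(\kappa)^*$ on $M_1$. Call $x\in M_1$ \emph{good} if there is a family of matchings $\psi_{\kappa}$ from $\R^{\kappa}$ to $\R_1$ with $\psi_e=\mathrm{id}$, defined and jointly smooth on a neighbourhood of $(e,x)$. By lemma \ref{Lem_cone} any two such families coincide near $(e,x)$. They can therefore be glued over any compact set of good points.

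The set of good points is open. It contains $D$, where $\psi_{\kappa}=\kappa$. It is invariant under the flow, because near $\tau_t(x)$ we may use $\tau_t\circ\psi_{\kappa'}\circ\tau_{-t}$ with $\kappa'=\exp(-t\chi_1)\kappa\exp(t\chi_1)$. To see that it is closed, let $x$ be in its closure. Then $x$ lies in the diamond of an orbit segment $\gamma$ of good points in a small set, and we may assume that $x\notin\gamma$. For $\kappa$ near $e$, proposition \ref{Prop_local} continues $\psi_{\kappa}$ to this diamond. Near $x$ the continuation is given by radar coordinates, so it is smooth in $\kappa$ and it is the identity for $\kappa=e$.

Hence all points are good, and $\partial_s\psi_{\exp sX}|_{s=0}$ is a conformal Killing field on $M_1$ which equals $X$ on $D$. A conformal Killing field on a connected manifold of dimension four which vanishes on an open set vanishes identically. The extension is therefore unique and equals $X$ on all of $O$.
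\end{proof*}

We denote the extension by $X$ again. By uniqueness it obeys the commutation relations of $\Lie$.

\subsection{Proof of theorem \ref{Thm_main}}\label{SSec_proof}

We will use the following form of the Euler element theorem (\cite{MN} Theorem 3.1). \emph{Let $U$ be a continuous unitary representation with discrete kernel of a connected Lie group, and let $h$ be in its Lie algebra. Let $\mathsf{H}$ be a standard real subspace whose modular group is $\Delta^{-it/2\pi}=U(\exp th)$. If $\bigcap_{\kappa\in\mathcal{N}}U(\kappa)\mathsf{H}$ has a dense complex span for some neighbourhood $\mathcal{N}$ of $e$, then $\mathrm{ad}\,h$ is diagonalisable with eigenvalues in $\{-1,0,1\}$.}

\begin{proof*}
Suppose first that $[\chi_1,\chi_2]=0$ on $O$, so that $U_1$ and $U_2$ commute. For small $s$, conjugation by $U_2(s)$ maps $\R(D)$ into $\R_1(M_1)$. By lemma \ref{Lem_RS} it then maps $\R_1(M_1)$ into itself, for small $s$ and hence for all $s$. Another application of the lemma gives $\R_2(M_2)\subset\R_1(M_1)$, and by symmetry these algebras are equal.

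If both temperatures are positive, then $\beta_1L_1=\beta_2L_2$, because both operators equal minus the logarithm of the modular operator. Since $U$ has a discrete kernel we find $\beta_1\chi_1=\beta_2\chi_2$. The case $T_1>0=T_2$ is impossible. Indeed, $U_2(s)$ preserves the algebra and fixes $\Omega$, so it commutes with the modular conjugation, which is anti-unitary. The spectrum of $L_2\ge0$ would then be symmetric, so $L_2=0$, contradicting proposition \ref{Prop_group}. The same holds for $T_2>0=T_1$.

Now assume that $\chi_2=c\chi_1$ on $O$ for some constant $c$, which must be positive. We have just shown that $T_2=cT_1$ and $\R_1(M_1)=\R_2(M_2)$. After rescaling $\chi_1$ we have $U_1=U_2$. Proposition \ref{Prop_global}, applied to the identity map of $O$, yields the remaining statements of (i).

Assume instead that $\chi_1$ and $\chi_2$ are linearly independent. They extend to both space-times by proposition \ref{Prop_extension}. Suppose that $T_1>0$, say. Then $[\chi_1,\chi_2]\neq0$ by the first two paragraphs. Let $\mathsf{H}$ be the closure of $\{A\Omega|\ A=A^*\in\R_1(M_1)\}$, whose modular group is generated by $h=\frac{\beta_1}{2\pi}\chi_1$. For $\kappa$ near $e$ we have $U(\kappa)^*\R(D)U(\kappa)\subset\R_1(M_1)$, so $U(\kappa)\mathsf{H}$ contains $A\Omega$ for all $A=A^*\in\R(D)$. These vectors have a dense span. The Euler element theorem applies, and $\mathrm{ad}\,h\neq0$, so there is an $X\in\Lie\setminus\{0\}$ with $[\chi_1,X]=\lambda X$ and $\lambda=\pm2\pi T_1$. Its extension to $M_1$ satisfies (\ref{Eqn_Euler}).

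If $X=f\chi_1$ on an open subset of $O$, Killing's equation would make $f$ locally constant, and hence $X=0$. The two fields are therefore pointwise independent on a dense open subset of $O$, where they span an integrable distribution. On each leaf we can choose local coordinates in which the induced metric is $-N(r)^2dt^2+dr^2$ and $\chi_1=\partial_t$. Then $X=e^{\lambda t}(u(r)\partial_t+v(r)\partial_r)$ with $v\neq0$, and Killing's equation reads
\[
v'=0,\qquad\lambda Nu+N'v=0,\qquad N^2u'=\lambda v.
\]
Eliminating $u$ we find $(N')^2-NN''=\lambda^2$. Differentiating once more shows that the curvature $k=-N''/N$ is constant. With $a=|N'|/N$ we obtain $a^2+k=\lambda^2/N^2$, which is (\ref{Eqn_Unruh}).
\end{proof*}

\section{The free scalar field}\label{Sec_free}

Let $\A$ now be the Weyl algebra of a real scalar field with
\[
P\phi:=(-\Box_g+m^2+\xi R)\phi=0,\qquad[\phi(f),\phi(f')]=iE(f,f'),
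\]
where $m\ge0$ and $E$ is the commutator distribution. By a \emph{quasi-free equilibrium state} we mean a ground or KMS state which is quasi-free, with vanishing one-point function and a distributional two-point function. Their existence is discussed in \cite{Sanders2013}. Two such states agree on $O$ exactly when their two-point distributions agree on $O\times O$.

\begin{theorem}\label{Thm_free}
Quasi-free equilibrium states satisfy definition \ref{Def_equilibrium}. Assume that $(m,\xi)\neq(0,\frac16)$ and that two such states agree on $O$.
\begin{enumerate}
\item[(a)] In case (i) of theorem \ref{Thm_main}, $\psi$ is an isometry and $\psi^*\omega_2=\omega_1$.
\item[(b)] In case (ii) the extended fields are Killing fields, and $M_j$ is geodesically incomplete if $T_j>0$.
\item[(c)] If $M_1$ and $M_2$ are geodesically complete, then the identity map of $O$ always extends to an isometry $\psi:M_1\to M_2$ with $\psi^*\omega_2=\omega_1$, and the Tolman temperatures of the two states coincide.
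\end{enumerate}
\end{theorem}

\subsection{Unique continuation and the field equation}

We use the unique continuation theorem of Tataru \cite{Tataru} (see also \cite{RZ}) in the following form. \emph{Let $\nu$ be a smooth stationary function on a stationary space-time. If a smooth solution of $(-\Box_g+\nu)u=0$ vanishes on one side of a smooth time-like hypersurface near a point of that hypersurface, then it vanishes in a neighbourhood of the point.} The theorem applies because the coefficients are independent of time and the symbol is elliptic on the covectors which annihilate $\chi$. Its relevance to (N4) was observed in \cite{Strohmaier}.

\begin{lemma}\label{Lem_UC}
Let $u$ be a distributional solution of $(-\Box_g+\nu)u=0$ with $\nu$ stationary. If $u$ vanishes near a time-like curve from $p$ to $q$ in a small set, then it vanishes on $I(p,q)$. If it vanishes on a non-empty open set which is invariant under the flow, then $u=0$.
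\end{lemma}
\begin{proof*}
Mollifying $u$ along the flow yields solutions whose wave front sets consist of null covectors annihilating $\chi$. There are no such covectors, so we may assume that $u$ is smooth. In radar coordinates we set $\theta:=\frac12(s_++s_-)$ and $r:=\frac12(s_+-s_-)$, with $r=0$ on the curve. By the properties of $ds_{\pm}$, a hypersurface $r=\rho(\theta)$ is time-like when $|\rho'|<1$.

Suppose that $z\in I(p,q)\cap\mathrm{supp}(u)$. Choose a smooth function $\rho$ with $|\rho'|<1$ on a compact subinterval of $(0,1)$, positive in the interior and zero at the end points, such that $\rho(\theta(z))>r(z)$. On the compact set $\mathrm{supp}(u)\cap\{r\le\rho(\theta)\}$ the function $r/\rho(\theta)$ attains a minimum $\mu\in(0,1)$. Near a minimiser, $u$ vanishes on one side of the time-like hypersurface $r=\mu\rho(\theta)$. This contradicts Tataru's theorem.

The second claim follows from the first by the connectedness argument in lemma \ref{Lem_RS}.
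\end{proof*}

The next lemma shows that a matching between free fields intertwines their equations.

\begin{lemma}\label{Lem_equation}
Let the nets $\R_j$ be generated by the Weyl operators of free fields $\phi_j$, and assume that $f\mapsto\phi_j(f)\Omega$ are vector-valued distributions for a common unit vector $\Omega$. Let $\psi$ be a matching on a connected open set $W$ with $\psi^*g_2=\Lambda^2g_1$, $\Lambda>0$. If $\Lambda=1$ and $\phi_1=\phi_2\circ\psi$ on a non-empty open set $W_0\subset W$, then
\begin{equation}\label{Eqn_factor}
(6\xi-1)\Box_{g_1}\Lambda=m^2\Lambda(\Lambda^2-1)\qquad\text{on }W.
\end{equation}
\end{lemma}
\begin{proof*}
For real test-functions we define
\[
iC(f,f'):=\langle\phi_1(f)\Omega,\phi_2(f')\Omega\rangle-\langle\phi_2(f')\Omega,\phi_1(f)\Omega\rangle.
\]
The distribution $C$ solves the field equation in both variables, and it vanishes near $(x,y)$ when $x\in W$ and $y\notin J(\psi(x))$. For $f'\in C_0^{\infty}(M_2)$ we set
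\[
u:=C(\cdot,f'),\qquad v:=\Lambda\cdot(E_2f')\circ\psi.
\]
Then $P_1u=0$, and $u=v$ on $W_0$. By conformal covariance $\tilde{P}v=0$, where
\begin{equation}\label{Eqn_Ptilde}
\tilde{P}:=-\Box_{g_1}+\tfrac16R_1+\Lambda^2\left(m^2+(\xi-\tfrac16)R_2\circ\psi\right).
\end{equation}

Let $t$ be a Cauchy temporal function on $M_2$. We use $t\circ\psi$ as time coordinate in a relatively compact, connected chart in $W$ which meets $W_0$. Call a differential operator with distributional coefficients \emph{reduced} if it is of order at most one in $\partial_t$. A reduced operator which annihilates all functions $v$ is zero. Indeed, the Cauchy data of $v$ are locally arbitrary, so we can find finitely many $v$ whose reduced jets up to a given order form a basis at a given point, and hence on a neighbourhood.

By the equation in $y$, the distribution $C$ depends smoothly on $s:=t(y)-t(\psi(x))$, with values in the distributions in the remaining variables (\cite{Hoermander} Thm.~4.4.8). Its Cauchy data at $s=0$ are supported on $y=\psi(x)$, so they are kernels of differential operators (\cite{Hoermander} Thm.~2.3.5). Green's formula expresses $u$ in terms of these data and those of $E_2f'$. Thus $u=Sv$ in the chart, for a reduced operator $S$ of finite order which is independent of $f'$. On $W_0$ we have $S=1$.

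Since $P_1S$ annihilates all $v$, division by $\tilde{P}$ leaves no remainder, and $P_1S-S\tilde{P}=S'\tilde{P}$ for some $S'$. Let $S$ have order at most $n$, let $S_n$ be its symbol of degree $n$, and let $\mathsf{p}$ be the common principal symbol of $P_1$ and $\tilde{P}$. Comparing terms of degree $n+1$ shows that the Poisson bracket $\{\mathsf{p},S_n\}$ is a multiple of $\mathsf{p}$. The restriction of $S_n$ to the bundle of null covectors is therefore invariant under the geodesic flow.

Suppose that $S_n$ vanishes near $z$, and that $z'$ is joined to $z$ by a null geodesic in the chart. Then $S_n$ vanishes on an open part of the null cones over a neighbourhood of $z'$. It is a polynomial in the covector and $\mathsf{p}$ is irreducible, so it is divisible by $\mathsf{p}$ there.\footnote{In an orthonormal frame the null cone is constant, so we may apply this fact after pairing the coefficients with a test-function.} Being reduced, it vanishes near $z'$. Any two points of the chart are joined by a broken null geodesic, so $S_n=0$ when $n\ge1$. By induction $S$ has order zero, and the same argument for $S_0-1$ gives $S=1$. A chain of charts now shows that $u=v$ on all of $W$, so $P_1=\tilde{P}$. Inserting $\Lambda^2R_2\circ\psi=R_1-6\Lambda^{-1}\Box_{g_1}\Lambda$ into (\ref{Eqn_Ptilde}) yields (\ref{Eqn_factor}).
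\end{proof*}

\subsection{Proof of theorem \ref{Thm_free}}

\begin{proof*}
The algebra $\R(V)$ is generated by the operators $e^{i\phi(f)}$ with real $f\in C_0^{\infty}(V)$. Properties (N1), (N2), (N3) and (N5) follow from partitions of unity, the Weyl relations and the Cauchy problem. For (N4) let $\Psi$ satisfy $\mathrm{Re}\langle\Psi,\phi(f)\Omega\rangle=0$ for all real $f\in C_0^{\infty}(V)$. This expression defines a solution, so by lemma \ref{Lem_UC} it also vanishes for $f\in C_0^{\infty}(I(p,q))$. For such $f$ the vector $\phi(f)\Omega$ is thus a limit of vectors $\phi(f_n)\Omega$ with real $f_n\in C_0^{\infty}(V)$. In a quasi-free representation this implies that $e^{i\phi(f_n)}\to e^{i\phi(f)}$ strongly, which proves (N4).

(a) The conformal factor $\Lambda$ of $\psi$ is stationary, equals $1$ on $O$ and satisfies (\ref{Eqn_factor}). If $\xi=\frac16$, then $m>0$ and $\Lambda=1$. Otherwise $\Lambda-1$ solves a linear wave equation with a stationary potential, and lemma \ref{Lem_UC} gives $\Lambda=1$. The vector-valued solution $\phi_1\Omega-(\phi_2\circ\psi)\Omega$ vanishes on all translates of $O$, because the two flows are implemented by the same unitary group. Hence it vanishes identically and $\psi^*\omega_2=\omega_1$.

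(b) Let $X\in\Lie$ and consider the matchings $\psi_{\exp sX}$ from the proof of proposition \ref{Prop_extension}. For small $s$ they are defined on any given relatively compact connected open set which meets $D$. Lemma \ref{Lem_equation} applies to the fields $U(\exp sX)\phi_1U(\exp sX)^*$ and $\phi_1$. Differentiating (\ref{Eqn_factor}) at $s=0$ we find for $\varsigma:=\frac14\nabla_aX^a$ that
\[
(6\xi-1)\Box_{g_1}\varsigma=2m^2\varsigma
\]
on $M_1$. On the invariant set $\mathcal{T}:=\bigcup_t\tau_t(D)$ the matchings are isometries, so $\varsigma=0$ there. As in (a) we conclude that $\varsigma=0$ everywhere, so $X$ is a Killing field. The same holds on $M_2$.

In a geodesically complete space-time every Killing field is complete (\cite{ONeill} Ch.~9, Prop.~30). If $T_j>0$ and $M_j$ were complete, the flow of the field $X$ in (\ref{Eqn_Euler}) would map $\chi_j$ to $\chi_j+sX$ for every $s\in\mathbb{R}$. All these fields would be future pointing and time-like. This is impossible, because the future cone contains no straight line.

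(c) By (a) and (b) it remains to treat case (ii) with $T_1=T_2=0$. We will find a common time flow on the two space-times.

Let $X\in\Lie$, viewed as a complete Killing field on $M_1$. Differentiating (\ref{Eqn_covariance}) and its time translates shows that the anti-symmetric generator of $U(\exp sX)$ acts on the distribution $\phi_1\Omega$ over $\mathcal{T}$ as the derivative along $X$. The Lie derivative of the two-point distribution along $X$ therefore vanishes on $\mathcal{T}\times\mathcal{T}$. It is a solution in each variable, so by lemma \ref{Lem_UC} it vanishes on $M_1\times M_1$. Hence $\omega_1$ is invariant under the flow of $X$. By lemma \ref{Lem_RS} the unitary group which implements this flow and fixes $\Omega$ is $U(\exp sX)$.

In particular the flows of $\chi_1$ and $\chi_2$ on $M_1$ both have positive generators. With a suitable sign convention, every covector $\eta$ in the wave front set of $\phi_1\Omega$ thus satisfies $\eta(\chi_1)\ge0$ and $\eta(\chi_2)\ge0$ (cf.~\cite{SVW}). The commutator distribution is singular in every null direction, so for each null $\eta$ this wave front set contains $\eta$ or $-\eta$. It therefore contains all null $\eta$ with $\eta(\chi_1)>0$, which forces $\chi_2$ to lie in the closed future cone everywhere on $M_1$.

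The same arguments apply to $M_2$. Thus $\chi_1+\chi_2$ is a complete, future pointing, time-like Killing field on both space-times, and its two flows are implemented by the same unitary group. Proposition \ref{Prop_global} and the argument of (a), applied to this field, complete the proof.
\end{proof*}

\section{Counter-examples}\label{Sec_counter}

The following examples show that the exceptions in theorems \ref{Thm_main} and \ref{Thm_free} are real.

\subsection{The Unruh effect}

Let $M_2$ be Minkowski space with an inertial time flow, and let $M_1$ be a Rindler wedge with its boost field. The vacuum of a massive free field is a ground state on $M_2$, and its restriction to $M_1$ is a KMS state with $T_1=\frac{1}{2\pi}$ \cite{BW}. The two states agree on every diamond in the wedge. This is case (ii), with $X$ a null translation and $k=0$. Different wedges containing the same diamond assign different Tolman temperatures to the same local state. Geodesic completeness can therefore not be omitted from theorem \ref{Thm_free}(c).

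\subsection{Conformally invariant fields}

For $(m,\xi)=(0,\frac16)$ we may multiply the metric by any stationary conformal factor which equals $1$ on $O$ without changing the local state. In this generality, theorem \ref{Thm_main}(i) can therefore determine no more than the conformal class.

In case (ii) even the topology may differ. The usual conformal embedding of Minkowski space $(\mathbb{R}^4,g_0)$ into the Einstein cylinder $(\mathbb{R}\times\mathbb{S}^3,g_E)$ identifies the two vacuum states. It satisfies $r^{-2}g_0=(\sin\vartheta)^{-2}g_E$, where $r$ is the radial coordinate and $\vartheta$ the polar angle on $\mathbb{S}^3$. Let $O$ be a diamond whose closure avoids $r=0$. We rescale $g_0$ and $g_E$ by time-independent factors which equal $r^{-2}$ and $(\sin\vartheta)^{-2}$ on $O$, the first being constant for large $r$. The resulting static space-times are geodesically complete and their ground states agree on $O$, but only one of them has compact Cauchy surfaces.

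\subsection{States out of equilibrium}

Let $\omega_j$ be quasi-free Hadamard states on any two space-times which contain $O$. On a diamond $D$ with compact closure in $O$ their restrictions are quasi-equivalent \cite{Verch}. Hence there is a state on $M_2$, normal with respect to $\omega_2$, which agrees with $\omega_1$ on $D$. Without the equilibrium condition a local state thus carries no information about the exterior.

\section{Discussion}\label{Sec_discussion}

The Wick square is sensitive to distant curvature, and this limits its use as a thermometer \cite{Sanders}. Our results show that the local state as a whole has no such limitation. The Tolman temperature of an equilibrium state is determined by the restriction of the state to any neighbourhood of a point, without knowledge of the exterior or of the Killing field. The only ambiguity is the Unruh effect, and it requires an additional global conformal symmetry. Outside the exceptional case the dependence on the distant geometry is in fact complete, since the local state determines the global conformal structure. There is no conflict with causality, because the equilibrium condition relates the state to the geometry at all times.

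Several questions remain. We have proved uniqueness, but no stability estimate. The use of analytic continuation suggests that the required precision grows very quickly as the region shrinks, and it would be useful to know what can be inferred from finitely many observables with finite errors. For interacting fields it would be desirable to derive (N4) in smooth stationary space-times from more basic principles, in analogy with Tataru's theorem. One may also ask whether a breaking of scale invariance always fixes the conformal factor, as it does for the free field. Finally, the examples of section \ref{Sec_counter} suggest that in case (ii) the two space-times are conformal to regions of a common larger space-time, but we have not proved this.

\begin{thebibliography}{99}

\bibitem{Araki} H.~Araki, A generalization of Borchers theorem, Helv.\ Phys.\ Acta 36 (1963) 132.
\bibitem{Bannier} U.~Bannier, Intrinsic algebraic characterization of space-time structure, Int.\ J.\ Theor.\ Phys.\ 33 (1994) 1797.
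\bibitem{BK} M.I.~Belishev and Y.V.~Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), Comm.\ PDE 17 (1992) 767.
\bibitem{BernalSanchez} A.N.~Bernal and M.~S\'anchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, Commun.\ Math.\ Phys.\ 257 (2005) 43.
\bibitem{BW} J.J.~Bisognano and E.H.~Wichmann, On the duality condition for a Hermitian scalar field, J.\ Math.\ Phys.\ 16 (1975) 985.
\bibitem{Borchers} H.-J.~Borchers, \"Uber die Vollst\"andigkeit lorentzinvarianter Felder in einer zeitartigen R\"ohre, Nuovo Cimento 19 (1961) 787.
\bibitem{BB} H.-J.~Borchers and D.~Buchholz, Global properties of vacuum states in de Sitter space, Ann.\ Inst.\ H.\ Poincar\'e A 70 (1999) 23.
\bibitem{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, The generally covariant locality principle, Commun.\ Math.\ Phys.\ 237 (2003) 31.
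\bibitem{BOR} D.~Buchholz, I.~Ojima and H.~Roos, Thermodynamic properties of non-equilibrium states in quantum field theory, Ann.\ Phys.\ 297 (2002) 219.
\bibitem{BS} D.~Buchholz and J.~Schlemmer, Local temperature in curved spacetime, Class.\ Quantum Grav.\ 24 (2007) F25.
\bibitem{CBKM} W.~Cong, J.~Bi\v{c}\'ak, D.~Kubiz\v{n}\'ak and R.B.~Mann, Quantum detection of inertial frame dragging, arXiv:2009.10584.
\bibitem{DL} S.~Deser and O.~Levin, Accelerated detectors and temperature in (anti-) de Sitter spaces, Class.\ Quantum Grav.\ 14 (1997) L163.
\bibitem{Eskin} G.~Eskin, Inverse hyperbolic problems and optical black holes, Commun.\ Math.\ Phys.\ 297 (2010) 817.
\bibitem{FGKU} A.~Feizmohammadi, T.~Ghosh, K.~Krupchyk and G.~Uhlmann, Fractional anisotropic Calder\'on problem on closed Riemannian manifolds, arXiv:2112.03480.
\bibitem{GPV} M.~Gransee, N.~Pinamonti and R.~Verch, KMS-like properties of local equilibrium states in quantum field theory, arXiv:1508.05585.
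\bibitem{HLOS} T.~Helin, M.~Lassas, L.~Oksanen and T.~Saksala, Correlation based passive imaging with a white noise source, J.\ Math.\ Pures Appl.\ 116 (2018) 132.
\bibitem{Hoermander} L.~H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer (1990).
\bibitem{Jaekel} C.D.~J\"akel, The Reeh--Schlieder property for thermal field theories, J.\ Math.\ Phys.\ 41 (2000) 1745.
\bibitem{Keyl} M.~Keyl, Causal spaces, causal complements and their relations to quantum field theory, Rev.\ Math.\ Phys.\ 8 (1996) 229.
\bibitem{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, Invent.\ Math.\ 212 (2018) 781.
\bibitem{MN} V.~Morinelli and K.-H.~Neeb, From local nets to Euler elements, Adv.\ Math.\ 458 (2024), arXiv:2312.12182.
\bibitem{NPT} H.~Narnhofer, I.~Peter and W.~Thirring, How hot is the de Sitter space?, Int.\ J.\ Mod.\ Phys.\ B 10 (1996) 1507.
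\bibitem{NMM} K.K.~Ng, R.B.~Mann and E.~Mart\'in-Mart\'inez, The equivalence principle and QFT: can a particle detector tell if we live inside a hollow shell?, arXiv:1606.06292.
\bibitem{ONeill} B.~O'Neill, Semi-Riemannian Geometry, Academic Press (1983).
\bibitem{PM} T.R.~Perche and E.~Mart\'in-Mart\'inez, The geometry of spacetime from quantum measurements, arXiv:2111.12724.
\bibitem{RZ} L.~Robbiano and C.~Zuily, Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients, Invent.\ Math.\ 131 (1998) 493.
\bibitem{Sanders2013} K.~Sanders, Thermal equilibrium states of a linear scalar quantum field in stationary spacetimes, arXiv:1209.6068.
\bibitem{Sanders} K.~Sanders, Local vs.\ global temperature under a positive curvature condition, arXiv:1605.00895.
\bibitem{Strohmaier} A.~Strohmaier, On the local structure of the Klein--Gordon field on curved spacetimes, Lett.\ Math.\ Phys.\ 54 (2000) 249.
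\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh--Schlieder theorems, J.\ Math.\ Phys.\ 43 (2002) 5514.
\bibitem{SW} A.~Strohmaier and E.~Witten, The timelike tube theorem in curved spacetime, arXiv:2303.16380.
\bibitem{Tataru} D.~Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm.\ PDE 20 (1995) 855.
\bibitem{Verch} R.~Verch, Local definiteness, primarity and quasiequivalence of quasifree Hadamard quantum states in curved spacetime, Commun.\ Math.\ Phys.\ 160 (1994) 507.

\end{thebibliography}

\end{document}
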